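\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcf}{{\rm hcf}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[The additive constant for perfect graph packings]{The additive constant in the minimum degree threshold for perfect graph packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn and Osthus proved that the minimum degree which forces a perfect $H$-packing in a graph of order $n$ is $(1-1/\chi^*(H))n+O(1)$, and asked whether the error term can be taken to be $|H|$. We show that for large $n$ it is at most $|H|^3$, and that this is best possible up to a constant factor. For bipartite $H$ we obtain the bound $|H|^2/4$, which is asymptotically best possible. In contrast, we show that no algorithm computes the optimal error term from $H$.
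\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $H$ be a graph with at least one edge. An \emph{$H$-packing} in a graph $G$ is a set of disjoint copies of $H$, and it is \emph{perfect} if no vertex of $G$ is left over. For $n$ divisible by $|H|$, let $\delta(H,n)$ be the least integer $k$ such that minimum degree at least $k$ forces a perfect $H$-packing in a graph of order $n$. Hajnal and Szemer\'edi~\cite{HSz} proved that $\delta(K_r,n)=(1-1/r)n$. The following bound for arbitrary $H$ settled a conjecture of Alon and Yuster~\cite{AY}.

\begin{thm}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thmKSS}
Suppose that $\chi(H)=\ell$ and that $H$ has an $\ell$-colouring with class sizes $h_1\le\dots\le h_\ell$. Then $\delta(H,n)\le(1-1/\ell)n+h_\ell+h_{\ell-1}-1$ for all large $n$ divisible by $|H|$.
\end{thm}

For many graphs the leading term can be lowered. Call a colouring of $H$ \emph{optimal} if it has $\chi(H)$ colours, and let $\sigma(H)$ be the least size of a class in any optimal colouring. Koml\'os~\cite{Kom} showed that almost perfect packings are governed by the \emph{critical chromatic number}
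$$\chi_{cr}(H):=(\chi(H)-1)\frac{|H|}{|H|-\sigma(H)}.$$
For perfect packings divisibility also matters. Let $\hcf_\chi(H)$ be the highest common factor of all differences between two class sizes of an optimal colouring (or $\infty$ if they all vanish). Let $\hcf_c(H)$ be the highest common factor of the orders of the components of $H$. One writes $\hcf(H)=1$ if either $\chi(H)\ge3$ and $\hcf_\chi(H)=1$, or $\chi(H)=2$, $\hcf_c(H)=1$ and $\hcf_\chi(H)\le2$. Put $\chi^*(H):=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H):=\chi(H)$ otherwise.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{thmKO}
For every graph $H$ there is a constant $C$ such that $-1\le\delta(H,n)-(1-1/\chi^*(H))n\le C$ for all $n$ divisible by $|H|$.
\end{thm}

When $\hcf(H)=1$, the constant in~\cite{KO} grows with the number of clusters in the Regularity lemma, so it is of tower type. K\"uhn and Osthus asked whether $C=|H|$ suffices. We study the least constant which works for all large $n$, that is,
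$$C(H):=\limsup_{n\to\infty,\ |H|\,\mid\, n}\left(\delta(H,n)-\left(1-\frac1{\chi^*(H)}\right)n\right).$$
The threshold is known exactly for large $n$ in some cases, such as cycles~\cite{Abbasi} and complete graphs minus an edge~\cite{CKO}. In~\cite{CKO} it is also shown that the constant cannot always be omitted. The closest earlier result is due to Bush and Zhao~\cite{BZ}, who proved an analogue of Theorem~\ref{thmKO} for bipartite host graphs with a constant of at most $4|H|^3$. Shokoufandeh and Zhao~\cite{SZ} obtained packings which miss $O(|H|^2)$ vertices, and there are degree sequence and Ore-type variants of these theorems~\cite{HyT,GGWZ}. We know of no earlier bound on $C(H)$ for general $H$ with $\hcf(H)=1$ that is independent of the Regularity lemma.

\subsection{Main result}
Throughout we write $h:=|H|$, $\ell:=\chi(H)$, $\sigma:=\sigma(H)$ and $\Delta:=\Delta(H)$.

\begin{thm}\label{thmmain}
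Suppose that $\hcf(H)=1$. If $\ell=2$ then $C(H)\le h^2/4$. If $\ell\ge3$ then
$$C(H)\le\frac{3h^2}{\ell-1}+\frac{2h^3}{(\ell-1)^3\sigma}.$$
\end{thm}

If $\hcf(H)\ne1$ then Theorem~\ref{thmKSS} gives $C(H)\le h-1$. (This is our only use of Theorem~\ref{thmKSS}.) So $C(H)\le h^3$ for every graph, and $C(H)\le h^2/4$ for every bipartite graph. The next result shows that Theorem~\ref{thmmain} has the correct order of magnitude in all three parameters. In particular, the question of K\"uhn and Osthus has a negative answer.

\begin{thm}\label{thmlower}
{\rm (i)} For every odd $h\ge9$ there is a bipartite graph $H$ of order $h$ with $\hcf(H)=1$ and $C(H)\ge(h-5)(h-7)/4$.

{\rm (ii)} There is an absolute constant $c>0$ such that for all $\ell\ge3$, $\sigma\ge2$ and $h\ge10\ell\sigma$ some graph $H$ of order at most $h$ satisfies $\chi(H)=\ell$, $\sigma(H)=\sigma$, $\hcf(H)=1$ and
$$C(H)\ge c\left(\frac{h^2}{\ell}+\frac{h^3}{\ell^3\sigma}\right).$$
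\end{thm}

The cubic term comes from a narrow class of graphs. Call $H$ \emph{rigid} if $\ell\ge3$ and any two classes of any optimal colouring contain at least $\sigma+(h-\sigma)/(\ell-1)$ vertices between them. In a rigid graph, an optimal colouring with a class of size $\sigma$ has all its other classes of equal size. For all other graphs with $\hcf(H)=1$, a linear error term does suffice once the main term is corrected. Let $\delta_0(H,n)$ be defined like $\delta(H,n)$, but with only complete $\ell$-partite host graphs allowed. This quantity depends only on $n$ and on the class sizes of the optimal colourings of $H$.

\begin{thm}\label{thmpartite}
Suppose that $\hcf(H)=1$ and that $H$ is not rigid. Then for all large $n$ divisible by $h$
$$\delta_0(H,n)\le\delta(H,n)\le\delta_0(H,n)+\Delta-1.$$
\end{thm}

For bipartite $H$ we express $\delta_0(H,n)$ in terms of a Frobenius number (Lemma~\ref{lembip}). The term $\Delta-1$ cannot be lowered in general, and the upper bound fails for some rigid graphs (see Section~\ref{secproofs}).

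\subsection{Open problems}
Our results place the maximum of $C(H)$ over all graphs of order at most $h$ between $(1/128-o(1))h^3$ and $(1/4+o(1))h^3$. We have not determined the leading coefficient. Nor do we have a substitute for Theorem~\ref{thmpartite} for rigid graphs.

Our upper bounds need $n$ to be large enough for the Regularity lemma. Some lower bound on $n$ is unavoidable. Indeed, a random graph with edge probability $2/3$ on slightly fewer than $1.2^t$ vertices typically has no $K_{t,t}$, so a constant valid for all $n$ must be exponential in $h$. It would be interesting to know whether an exponential constant suffices.

\subsection{Algorithmic aspects}
Ideally one would like a formula for $C(H)$ which covers every graph. No effective formula of this kind exists.

\begin{thm}\label{thmundec}
No algorithm decides, given a bipartite graph $H$, whether $C(H)\le2$.
\end{thm}

The proof encodes Wang tilings by conditions on bounded neighbourhoods, an idea which appears e.g.\ in~\cite{Csoka}. Undecidability results for hypergraph Tur\'an problems can be found in~\cite{LL}.

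\subsection{Organization of the paper}
Section~\ref{secex} contains the constructions for Theorem~\ref{thmlower}. Standard tools are listed in Section~\ref{sectools}. In Section~\ref{secoverview} we state the main lemma, outline its proof and prove some auxiliary results. Section~\ref{seccomplete} deals with complete $\ell$-partite host graphs. The main lemma is proved in Sections~\ref{sectidy} and~\ref{secrest}, and Theorems~\ref{thmmain} and~\ref{thmpartite} are deduced in Section~\ref{secproofs}. Theorem~\ref{thmundec} is proved in Section~\ref{secundec}.

\section{Notation and extremal examples}\label{secex}

The order $n$ of the host graph is always a large multiple of $h$. Put
$$\mu:=\frac{h-\sigma}{\ell-1},\qquad w:=\mu-\sigma,\qquad \xi:=\frac\sigma\mu,\qquad N:=\frac nh,\qquad m:=\mu N.$$
Then $n=(\ell-1+\xi)m$, $\xi m\ge n/h$ and $(1-1/\chi_{cr}(H))n=n-m$. If $\hcf(H)=1$ then $w>0$. A vertex counts as one of its own non-neighbours. So $\delta(G)\ge n-m$ means that every vertex has at most $m$ non-neighbours. We write $a\ll b$ if $a>0$ is chosen sufficiently small in terms of $b$ and $H$.

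Suppose that $w>0$ and fix an integer $a\ge-1$. Let $G_a$ be the complete $\ell$-partite graph of order $n$ in which one class has size $\sigma N+a$ and the others are as equal as possible. Its largest class has size $\lceil m-a/(\ell-1)\rceil$, so
\begin{equation}\label{eqGa}
\delta(G_a)+1\ge n-m+\frac{a+1}{\ell-1}.
\end{equation}
As observed in~\cite{Kom}, $G_{-1}$ has no perfect $H$-packing. Hence $\delta_0(H,n)\ge n-m$.

\begin{prop}\label{propquad}
Let $p\ge2$. For $\ell=2$ let $H:=K_{1,p+1}\cup K_{1,p+2}$. For $\ell\ge3$ and $\sigma\ge1$ let $H$ be complete $\ell$-partite with class sizes $\sigma,\dots,\sigma,\sigma+p,\sigma+p+1$. Then $\hcf(H)=1$ and $C(H)\ge p(p-1)/(\ell-1)$.
\end{prop}
\begin{proof}
Two classes of some optimal colouring differ by one in size, and if $\ell=2$ the components have coprime orders. So $\hcf(H)=1$. Every class of an optimal colouring has size $\sigma+ip+j(p+1)$ with $i,j\in\{0,1\}$. The number $a:=p(p-1)-1$ is not a non-negative integer combination of $p$ and $p+1$. So no $N$ copies of $H$ cover the small class of $G_a$ exactly. Now apply~\eqref{eqGa}.
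\end{proof}

In the next example the host graph contains many separate divisibility obstacles, each of which has quadratic cost. The graph $H$ is a blow-up of part of $K_\ell\times K_\ell$, whose colourings were studied in~\cite{GL}.

\begin{prop}\label{propcubic}
Let $\ell\ge3$ and $\sigma\ge2$, and let $t$ be a positive multiple of $\ell$. There is a graph $H$ of order $\ell\sigma+(\ell-1)(2t+1)$ with $\chi(H)=\ell$, $\sigma(H)=\sigma$, $\hcf(H)=1$ and $C(H)\ge t^3/\sigma$.
\end{prop}
\begin{proof}
Put $w:=2t+1$, $\mu:=\sigma+w$, $c:=\sigma+t+1$ and $c':=\sigma+(\ell-1)t$. Consider an $\ell\times\ell$ array. Put one vertex in each position outside the first row, and one in each of the first two positions of the first row. Since $\sigma\ge2$ and $\mu,c,c'\ge\ell$, we can add vertices so that the rows contain $\sigma,\mu,\dots,\mu$ vertices and the columns contain $c',c,\dots,c$ vertices. (The two totals agree.) Form $H$ by joining any two vertices which lie in different rows and in different columns.

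Every independent set lies in a single row or column. Suppose that at most $\ell$ rows and columns cover $H$. If one of the rows $2,\dots,\ell$ is not used, then all $\ell$ columns are needed. Otherwise the one remaining line must be the first row. So $\chi(H)=\ell$, and the only optimal colourings are the partition into rows and the partition into columns. Thus $\sigma(H)=\sigma$, and $\mu,w$ have their usual meaning. As $c'-c=\ell t-w$ and $\ell t$ is coprime to $w$, we have $\hcf(H)=1$. Moreover, any two classes of an optimal colouring span a connected graph. Otherwise, exchanging the two colours on one component would give a different optimal colouring having a class in common with the first.

Let $r:=\lceil w/(2\sigma)\rceil$, so that $r\ge t/\sigma$ and $2r\sigma<\mu+\sigma$. Let $G$ have $\ell-2$ independent sets of size $m-rt^2+1$, each joined to all vertices outside it. The set $B$ of remaining vertices has size
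\begin{equation}\label{eqB}
|B|=(\mu+\sigma)N+(\ell-2)(rt^2-1).
\end{equation}
Let $G[B]$ be a disjoint union of $r$ complete bipartite graphs $(P_j,P_j')$, whose classes all have size $(\mu+\sigma)N/(2r)+O(1)$ and satisfy $|P_j|-|P_j'|\equiv\ell t^2\pmod w$. This is possible since $w$ is odd. As $2r\sigma<\mu+\sigma$, the vertices in $B$ have at most $m-\Omega(n)$ non-neighbours. So $\delta(G)=n-m+rt^2-1$, and it suffices to show that $G$ has no perfect $H$-packing.

The partition of $G$ induces an optimal colouring on each copy of $H$. Two of its classes lie in $B$, and by connectivity they lie in a single pair $(P_j,P'_j)$. Their sizes are $(\sigma,\mu)$, $(\mu,\mu)$, $(c,c)$ or $(c',c)$. Their total exceeds $\mu+\sigma$ by $0$, $w$, $1$ or $(\ell-2)t$ respectively. Their difference is divisible by $w$ in the first three cases, and is $\pm\ell t$ modulo $w$ in the last. So in a perfect packing, the number of copies of the last kind in $(P_j,P_j')$, counted with signs, is congruent to $t$ modulo $2t+1$. Hence there are at least $t$ such copies for each $j$. This gives $|B|\ge(\mu+\sigma)N+(\ell-2)rt^2$, contradicting~\eqref{eqB}.
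\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlower}]
Part (i) is Proposition~\ref{propquad} with $\ell=2$ and $p=(h-5)/2$. For (ii), Proposition~\ref{propquad} with $p:=\lfloor(h-\ell\sigma-1)/2\rfloor\ge0.4h$ gives a graph with $C(H)\ge h^2/(8\ell)$. This suffices if $h<10\ell^2$, since then $h^3/(\ell^3\sigma)\le5h^2/\ell$. Otherwise there is a multiple $t$ of $\ell$ with $0.3h/\ell\le t\le0.4h/\ell$. Apply Proposition~\ref{propcubic} with this $t$ and take the better of the two graphs.
\end{proof}

\section{The Regularity lemma and the Blow-up lemma}\label{sectools}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if its edge density differs by less than $\eps$ from that of $(X',Y')$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. It is \emph{$(\eps,d)$-superregular} if in addition each vertex is joined to more than a $d$-fraction of the opposite set. We use the degree form of Szemer\'edi's lemma (see~\cite{KSi}).

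\begin{lemma}[Regularity lemma]\label{lemreg}
For every $\eps>0$ there is a $T$ such that the following holds for all $d\in[0,1]$ and all large graphs $J$. There are $r\le T$ disjoint sets of equal size (\emph{clusters}), which contain all but at most $\eps|J|$ vertices, and a spanning subgraph $J'$ with $d_{J'}(v)>d_J(v)-(d+\eps)|J|$ for all $v$. In $J'$ each cluster is independent, and each pair of clusters is $\eps$-regular with density $0$ or greater than $d$.
\end{lemma}

The \emph{reduced graph} has the clusters as vertices and the pairs of positive density as edges.

\begin{lemma}[Blow-up lemma~\cite{KSSblow}]\label{lemblow}
Let $\eps\ll d,1/\Delta,1/k$. Suppose that the sets $X_1,\dots,X_k$ are pairwise $(\eps,d)$-superregular in $G$. Then $G[X_1\cup\dots\cup X_k]$ contains a copy of every graph of maximum degree at most $\Delta$ which is contained in the complete $k$-partite graph on $X_1,\dots,X_k$.
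\end{lemma}

We also use the standard greedy \emph{embedding lemma} (see~\cite{KSi}). Let $\eps\ll d,1/h$, and suppose that each vertex of a graph on at most $h$ vertices is assigned to one of several large disjoint sets, so that each edge corresponds to an $\eps$-regular pair of density at least $d$. Then there is a copy of the graph which respects the assignment.

\begin{lemma}\label{lemroot}
Let $k\ge1$ and $c>0$ be fixed and let $G$ have large order $n$. Suppose that every set of at most $k-1$ vertices has at least $cn$ common neighbours in $B'\subseteq V(G)$. Then for every $v\notin B'$ there are disjoint $h$-sets $Y_1,\dots,Y_k\subseteq B'$, completely joined to each other, such that $Y_1,\dots,Y_{k-1}\subseteq N(v)$.
\end{lemma}
\begin{proof}
There are at least $(cn)^k$ ordered cliques $(v_1,\dots,v_k)$ in $B'$ with $v_1,\dots,v_{k-1}\in N(v)$. By a theorem of Erd\H os~\cite{Erd}, a set of $k$-tuples of positive density contains a product $Y_1\times\dots\times Y_k$ of $h$-sets.
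\end{proof}

\section{Preliminaries and overview of the proof}\label{secoverview}

Put $C_0:=\ell w^2+2w\mu^2/\sigma$ if $H$ is rigid, and $C_0:=0$ otherwise. Let
$$m_0:=\min\{n-\delta_0(H,n),\ \lfloor m-C_0\rfloor\}.$$

\begin{lemma}\label{lemmain}
Suppose that $\hcf(H)=1$ and that $n$ is a large multiple of $h$. Then every graph $G$ of order $n$ with $\delta(G)\ge n-m_0+\Delta-1$ has a perfect $H$-packing.
\end{lemma}

As in~\cite{KSS,KO}, we first separate off as many almost independent sets $A_1,\dots,A_q$ of size about $m$ as possible, and use stars to shrink those which are too large. If $q=\ell-1$ then $G$ behaves like a complete $\ell$-partite graph. Otherwise we cover the rest of $G$ by superregular tuples, and the problem becomes one of writing a vector as a sum of vectors of copies of $H$. The proof in~\cite{KO} corrects divisibility separately in each tuple, and each correction uses up some of the difference $m-|A_i|$. We show that if $H$ is not rigid then this difference is not needed at all. If $H$ is rigid then the tuples exchange vertices for free, except between at most $\ell+1/\xi$ classes of clusters. The use of lattices and of such classes follows Keevash and Mycroft~\cite{KM} and Han and Treglown~\cite{HT}.

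\subsection{Types and slack}
The \emph{imbalance} of a connected bipartite graph is the absolute difference of its class sizes (so it is $1$ for a single vertex). If $\hcf(H)=1$ then
\begin{equation}\label{eqH}
\parbox{0.85\textwidth}{either $\ell\ge3$ and $\hcf_\chi(H)=1$, or $\ell=2$ and the imbalances of the components of $H$ have highest common factor $1$.}
\end{equation}
Indeed, if $\ell=2$ then a common factor of the imbalances divides $\hcf_\chi(H)\le2$, and if they were all even then $\hcf_c(H)$ would be even (see also~\cite{BZ}). We assume~\eqref{eqH} from now on. It implies that $W:=(\ell-1)w=h-\ell\sigma$ is positive.

A \emph{type} is a vector in $\Z^\ell$ listing the class sizes of an optimal colouring in some order. A complete $\ell$-partite graph has a perfect $H$-packing if and only if its vector of class sizes is a sum of types. We write $\e_i$ for unit vectors, $\one$ for the all-ones vector and $\Sigma(u)$ for the sum of the coordinates of $u$. The \emph{slack} of $u$ at $i$ is
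$$s_i(u):=\mu\Sigma(u)/h-u_i.$$
This is linear in $u$. We will use the following facts.
\begin{itemize}
\item[(T1)] Every type $y$ satisfies $-h\le s_i(y)\le w$.
\item[(T2)] Each $\e_i-\e_j$ is an integer combination of types.
\item[(T3)] The vector $b_i:=(h-\sigma)\one-W\e_i$ is a sum of $\ell-1$ types, and $u=\sum_i s_i(u)b_i/W$ for all $u\in\R^\ell$.
\end{itemize}
Here (T1) holds since $\sigma\le y_i\le h$. For (T2), use~\eqref{eqH} and exchange two colour classes, or, if $\ell=2$, the two classes of a component. For (T3), take a type with $\sigma$ in position $i$ and rotate its other entries. Then note that $s_i(b_i)=W$ and $s_j(b_i)=0$ for $j\ne i$.

\subsection{Two lemmas on integer vectors}
The first lemma is a special case of a result of Klopsch and Lev~\cite{KL}.

\begin{lemma}\label{lemgroup}
Let $w$ be a positive integer and let $\Gamma$ be an abelian group with $w\Gamma=0$ which can be generated by $r$ elements. If $S$ generates $\Gamma$, then each element of $\Gamma$ is a sum of at most $rw$ elements of $S$, with repetition allowed.
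\end{lemma}
\begin{proof}
We may assume that $w\ge2$. Adjoining elements of $S$ one at a time gives a chain of subgroups from $0$ to $\Gamma$ with indices $i_j\in[2,w]$ and $\prod i_j\le w^r$. Every element is a sum of at most $\sum(i_j-1)$ elements of $S$. As $(x-1)/\log x$ is increasing, $\sum(i_j-1)\le(w-1)\sum\log i_j/\log w\le r(w-1)$.
\end{proof}

\begin{lemma}\label{lemround}
Let $\cS\subseteq\cT$ be finite sets of integer vectors with the same linear span. There is a $b$ such that the following holds. Suppose that $u$ is an integer combination of $\cT$ and that $u=\sum_{x\in\cS}\lambda_xx$ with real coefficients $\lambda_x\ge b$. Then $u$ is a sum of elements of $\cT$, of which at most $b$ lie outside $\cS$.
\end{lemma}
\begin{proof}
There are only finitely many possibilities for the integer vector $u-\sum\lfloor\lambda_x\rfloor x$. Fix a representation of each as an integer combination of $\cT$. Every element of $\cT$ has a positive multiple in the integer span of $\cS$, so we may take the coefficients on $\cT\setminus\cS$ to be non-negative. Let $b$ exceed the sum of the absolute values of the coefficients in each of these representations.
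\end{proof}

\subsection{Fractional packings}
The next lemma is a stability version of the fractional form of Koml\'os's theorem~\cite{Kom}. Linear programming duality was used for a similar purpose by Martin and Skokan~\cite{MS}.

\begin{lemma}\label{lemfrac}
Let $k\ge2$, $0<\zeta,\tau\le1$ and $\theta:=\zeta\tau/(2k^2)$. Let $R$ be a graph of order $(k-1+\zeta)M$ in which each vertex has at most $(1+\theta)M$ non-neighbours and each independent set has size at most $(1-\tau)M$. Then $\one\in\R^{V(R)}$ is a non-negative combination of at most $|R|$ vectors of the form $\e_{v_1}+\dots+\e_{v_{k-1}}+\zeta\e_{v_k}$, where $v_1,\dots,v_k$ form a clique.
\end{lemma}
\begin{proof}
Suppose that $y:V(R)\to\R$ satisfies $y(v_1)+\dots+y(v_{k-1})+\zeta y(v_k)\ge0$ for all ordered $k$-cliques. By Farkas' lemma and Carath\'eodory's theorem, it suffices to show that $\sum_vy(v)\ge0$. List the vertices in increasing order of $y$. For $0\le t<k-1+\zeta$ let $Y(t)$ be the value of $y$ at vertex number $\lfloor tM\rfloor+1$. Then $\sum_v y(v)=M\int Y$, and more than $tM$ vertices have $y\le Y(t)$. Put
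$$Y_j:=Y(j(1+\theta))\quad(0\le j<k),\qquad Y_j':=Y((j-1)(1+\theta)+1-\tau)\quad(1\le j<k).$$
Any $j<k$ vertices have a common neighbour with $y\le Y_j$. Choosing a clique greedily, we get $S:=Y_0+\dots+Y_{k-2}+\zeta Y_{k-1}\ge0$.

Any $j-1$ vertices have more than $(1-\tau)M$ common neighbours with $y\le Y_j'$, and two of these are adjacent. So we may use this edge as the $j$th and $(j+1)$th vertices of the greedy clique. Writing $g_j:=Y'_j-Y_{j-1}\ge0$, we obtain $\zeta(Y_j-Y_j')\le S+g_j$. Let $g:=\sum g_j$. Summing over $j$ gives $Y_{k-1}-Y_0\le(kS+2g)/\zeta$. Since $Y$ is non-decreasing,
\begin{align*}
\int Y&\ge(1+\theta)(Y_0+\dots+Y_{k-2})+(\zeta-(k-1)\theta)Y_{k-1}+\tau g\\
&\ge S+\tau g-k\theta(Y_{k-1}-Y_0)\ge S+\tau g-k\theta(kS+2g)/\zeta\ge0.\qedhere
\end{align*}
\end{proof}

\section{Packings in complete $\ell$-partite graphs}\label{seccomplete}

Suppose first that $\ell=2$. Let $f(H)$ be the least integer such that every integer $s\ge f(H)$ is a non-negative integer combination of the imbalances of the components of $H$. So $f(H)-1$ is the Frobenius number of the imbalances.

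\begin{lemma}\label{lembip}
If $\ell=2$ and $\hcf(H)=1$ then $\delta_0(H,n)=\sigma N+f(H)$ for large $n$. Moreover, $f(H)+\Delta-1\le h^2/4$.
\end{lemma}
\begin{proof}
Let $d_1,d_2,\dots$ be the imbalances, so that $\sum d_j=W$. Consider a complete bipartite graph of order $n$ whose smaller class has size $\sigma N+s$. Thus $s\le WN/2$. It has a perfect $H$-packing if and only if $s=\sum c_jd_j$ with integers $0\le c_j\le N$. This fails for $s=f(H)-1$. If $s\ge f(H)$, write $s=aW+s'$ with $0\le a\le N/2$ and $f(H)\le s'<f(H)+W$. Then $s'$ has a representation with bounded coefficients, and we add $a$ to each of them.

If $f(H)=0$ then the last assertion follows from $h-2\le h^2/4$. Otherwise let $d$ and $D$ be the smallest and largest positive imbalances, so that $2\le d<D$ and $d+D\le h-4$. Each residue modulo $d$ is represented by a sum of at most $d-1$ imbalances. This gives Schur's bound $f(H)\le(d-1)(D-1)\le(h/2-3)^2$. So $f(H)+\Delta-1\le h^2/4-2h+7\le h^2/4$.
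\end{proof}

\begin{lemma}\label{lemmulti}
If $\ell\ge3$ and $\hcf(H)=1$ then $\delta_0(H,n)\le n-m+2h^2/(\ell-1)$.
\end{lemma}
\begin{proof}
We have $2W(w+1)+1\le2h^2/(\ell-1)$, since $W+\ell-1\le h-1$. So it suffices to show that $u\in\Z^\ell$ is a sum of types whenever $\Sigma(u)=n$ and $s_i(u)\ge2W(w+1)$ for all $i$.

Let $\mathcal D$ be the set of positive differences between two entries of a type, and let $D:=\max\mathcal D\le W$. A non-empty proper set of residues modulo $D$ cannot be invariant under adding every element of $\mathcal D$. So we can greedily choose a sequence of $D-1$ elements of $\mathcal D$ whose subsequence sums cover all residues modulo $D$. Append $W$ terms equal to $-D$, and call the result $d_1,\dots,d_r$, where $r\le2W$. Every integer $t\in(-W,0]$ is a subsequence sum. Indeed, the first part has a subsequence with sum $t'\equiv t\pmod D$, and $0\le(t'-t)/D\le D-1+W/D\le W$.

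For each $j\le r$ take a type $y$ with $y_2-y_1=d_j$. Its $\ell$ cyclic shifts add up to $h\one$. For each $i<\ell$, one of the shifts has $y_1,y_2$ in positions $i,i+1$. Exchanging these two entries adds $d_j(\e_i-\e_{i+1})$ to the total. Hence, for all integers $t_1,\dots,t_{\ell-1}\in(-W,0]$, the vector
$$x:=rh\one+\sum_{i<\ell}t_i(\e_i-\e_{i+1})$$
is a sum of $r\ell$ types.

Let $x'$ be a sum of $g\le\ell-2$ arbitrary types, where $\ell-1$ divides $N-r\ell-g$. Then the slacks of $u':=u-x-x'$ are integers whose sum $w(N-r\ell-g)$ is divisible by $W$. Choose $t_1,\dots,t_{\ell-1}$ in turn so that the first $\ell-1$ slacks, and hence all of them, are divisible by $W$. Since $s_i(h\one)=w$, (T1) gives
$$s_i(u')\ge s_i(u)-(rw+W)-(\ell-2)w\ge0.$$
By (T3), $u'$ is a sum of types, and so is $u$.
\end{proof}

\section{Almost independent sets}\label{sectidy}

We now begin the proof of Lemma~\ref{lemmain}. By Section~\ref{seccomplete} we have $m-O(1)\le m_0\le m$. In particular, every vertex of $G$ has at most $m$ non-neighbours.

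\subsection{Partitioning the vertices}
Fix $\tau_0\ll\tau_1\ll\dots\ll\tau_\ell\ll1/h$. Let $q\le\ell-1$ be maximal such that $G$ has $q$ disjoint sets $A^0_1,\dots,A^0_q$ of size $\lfloor m\rfloor$, each spanning at most $\tau_qn^2$ edges. We allow $q=0$. Put $k:=\ell-q$ and $\tau:=\tau_{q+1}$, and choose constants with
$$1/n\ll\tau_q\ll\gamma\ll1/T\ll\eps\ll\eps_1\ll\eps_2\ll d\ll\beta\ll\rho\ll\tau,$$
where $T=T(\eps)$ is large enough for Lemma~\ref{lemreg}.

\begin{lemma}\label{lempart}
There are a partition $A_1,\dots,A_q,B$ of $V(G)$ and a set $Z\subseteq B$ with $|Z|\le\gamma n$ which satisfy the following.
\begin{itemize}
\item[(P1)] $m-\gamma n\le|A_i|\le m_0$ for all $i$.
\item[(P2)] Each vertex of $A_i$ has at most $\beta n$ non-neighbours outside $A_i$. Each vertex of $B\setminus Z$ has at most $\beta n$ non-neighbours in each $A_i$.
\item[(P3)] Each $v\in Z$ has an index $i(v)\le q$ and a set $L_v$ of $\Delta$ neighbours in $A_{i(v)}$. The sets $L_v$ are disjoint, and $v$ has at least $m/3$ neighbours in every other $A_j$.
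\item[(P4)] If $k\ge2$, then each subset of $B$ of size at least $m-\tau n/3$ spans at least $\tau n^2/3$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
Counting the non-neighbours of the vertices in $A_i^0$ shows that at most $3\tau_qn^2$ edges are missing between $A^0_i$ and its complement. Call a vertex \emph{$i$-normal} if it lies in $A_i^0$ and has at most $\beta n/2$ neighbours there, or lies outside $A_i^0$ and has at most $\beta n/2$ non-neighbours there. All but $\gamma^2n$ vertices are $i$-normal.

Let $A_i^1$ be the set of all vertices with at most $\beta n/2$ neighbours in $A_i^0$. Then $|A_i^1\triangle A_i^0|\le\gamma^2n$. Each vertex of $A^1_i$ has at most $\beta n/2+1$ non-neighbours outside $A_i^0$. In particular, the sets $A_i^1$ are disjoint.

Let $t_i:=\max\{0,|A_i^1|-m_0\}\le2\gamma^2n$. If $t_i>0$ then $G[A_i^1]$ has minimum degree at least $t_i+\Delta-1$ and maximum degree at most $\beta n$. We claim that it contains $t_i$ disjoint stars $K_{1,\Delta}$. Otherwise the vertex set $S$ of a maximal family of disjoint stars has size at most $t_ih$, and each vertex of $A_i^1\setminus S$ has at least $t_i$ neighbours in $S$. This gives $t_im/2\le t_ih\beta n$, which is false.

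Obtain $A_i$ from $A_i^1$ by removing the centres of these $t_i$ stars, and let $B$ be the set of all vertices outside $\bigcup A_i$. Let $Z$ consist of the centres and of those vertices outside $\bigcup A_i^1$ which fail to be $i$-normal for some $i$. Then $|Z|\le\gamma n$, and (P1) and (P2) hold.

For a centre $v$ let $L_v$ be the set of leaves of its star. Any other $v\in Z$ has at least $\beta n/3$ neighbours in every $A_i$. As it has at most $m$ non-neighbours, it has fewer than $m/3$ neighbours in at most one $A_i$. So $i(v)$ and $L_v$ can be chosen greedily, which gives (P3).

Finally, suppose that a set violates (P4). Delete its vertices in $\bigcup A_i^0$, and then delete further vertices or add at most $\tau n/2$ new ones. This yields a set of size $\lfloor m\rfloor$ outside $\bigcup A_i^0$ which spans at most $\tau n^2$ edges, contrary to the choice of $q$.
\end{proof}

Put $L_v:=\emptyset$ for $v\notin Z$. By (P1),
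\begin{equation}\label{eqsizeB}
(k-1+\xi)m\le|B|\le(k-1+\xi)m+\ell\gamma n.
\end{equation}

\subsection{Covering and extending}
\begin{lemma}\label{lemcover}
Let $I_1,\dots,I_\ell$ be the classes of an optimal colouring of $H$. Let $v\in B$ and let $U\subseteq V(G)$ have size at most $\beta n$. Then some copy of $H$ contains $v$, has $I_i$ in $A_i$ for all $i\le q$ and its other classes in $B$, and has no vertex in $U\cup Z$ apart from those in $\{v\}\cup L_v$.
\end{lemma}
\begin{proof}
Embed some $x\in I_\ell$ as $v$. If $v\in Z$, embed $I_{i(v)}$ next. Send the neighbours of $x$ in this class into $L_v$, and its other vertices into $A_{i(v)}\setminus(U\cup L_v)$.

Let $B'$ consist of those vertices of $B\setminus(U\cup Z\cup\{v\})$ which are joined to all vertices used so far other than $v$. By (P2) and~\eqref{eqsizeB}, any $k-1$ vertices have at least $\xi m/2$ common neighbours in $B'$. So Lemma~\ref{lemroot} lets us embed the rest of $I_{q+1},\dots,I_\ell$ into $B'$. Each remaining class $I_j$ can now be embedded greedily into $A_j\setminus U$. Indeed, $v$ has at least $m/3$ neighbours in $A_j$, and each other vertex used outside $A_j$ has at most $\beta n$ non-neighbours there.
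\end{proof}

A \emph{piece} consists of disjoint independent sets $I_1,\dots,I_q$ of $H$ together with a copy of $H-(I_1\cup\dots\cup I_q)$ in $G[B\setminus Z]$. Its \emph{demand} in $A_i$ is $|I_i|$.

\begin{lemma}\label{lemextend}
Consider an $H$-packing in $G$ with at most $\beta n$ vertices. Suppose that the uncovered part of $B$ can be partitioned into pieces whose total demand in each $A_i$ equals the number of uncovered vertices in $A_i$. Then $G$ has a perfect $H$-packing.
\end{lemma}
\begin{proof}
For $i=1,\dots,q$ in turn we embed the sets $I_i$ of all pieces into $A_i$. Call each vertex of each such set a \emph{slot}. An uncovered vertex of $A_i$ \emph{fits} a slot if it is joined to all vertices already embedded for the corresponding piece. By (P2), each slot is fitted by all but $h\beta n$ of the vertices, and each vertex fits all but $h\beta n$ of the slots. The numbers of slots and of vertices are equal and exceed $2h\beta n$. So Hall's theorem matches them perfectly.
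\end{proof}

\subsection{The case $q=\ell-1$}
Here $|B|<m_0$ by~\eqref{eqsizeB}, as $\xi<1$. So by (P1) the complete $\ell$-partite graph on $A_1,\dots,A_q,B$ has minimum degree at least $\delta_0(H,n)$. Hence $(|A_1|,\dots,|A_q|,|B|)$ is a sum of $N$ types.

Assign a different summand to each $v\in Z$. Use Lemma~\ref{lemcover} to cover these vertices one by one with copies of $H$ of the assigned types. In each step, $U$ consists of the sets $L_{v'}$ and the vertices already used. For the other summands, the pieces we need have no edges, so we can split the rest of $B$ into pieces arbitrarily. Lemma~\ref{lemextend} now proves Lemma~\ref{lemmain} in this case.

\section{The case $q\le\ell-2$}\label{secrest}

\subsection{Applying the Regularity lemma}
We now have $k\ge2$. Apply Lemma~\ref{lemreg} to $J:=G[B]$. Let $R$ be the reduced graph and let $L$ be the size of a cluster. The non-neighbours of any cluster in $R$ have total size at most $m+2dn$. By (P4), the clusters in an independent set of $R$ have total size less than $m-\tau n/3$.

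Put $\zeta:=\xi+\rho<1$ and $M:=|R|/(k-1+\zeta)$. By~\eqref{eqsizeB} we have $ML\ge(1-\rho)m$. So Lemma~\ref{lemfrac} applies to $R$ with $\tau/4$ in place of $\tau$. For each ordered clique whose coefficient $\omega$ is at least $\eps_1$, take subsets of its clusters of sizes $\lfloor\omega L\rfloor,\dots,\lfloor\omega L\rfloor,\lfloor\zeta\omega L\rfloor$. Choose all these subsets to be disjoint, and say that those coming from the same ordered clique form a \emph{tuple}. Two subsets of adjacent clusters form an $\eps_1$-regular pair of density at least $d-\eps$ in $J'$.

From each subset delete the vertices of $Z$. Also delete the vertices which are joined in $J'$ to less than a $3d/4$-fraction of some other subset in the same tuple. This removes at most a $k\eps_1$-fraction of each subset. Call the resulting sets \emph{cells}. There are at most $kT$ cells, and each has size at least $\xi\eps_1L/2$. Let $Q$ be the graph on the cells in which two cells are joined if their clusters are joined in $R$.

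The set $E$ of vertices of $B$ in no cell contains $Z$ and has size at most $\sqrt{\eps_1}n$. Fix an optimal colouring with $|I_\ell|=\sigma$. Using this colouring, cover the vertices of $E$ one by one by Lemma~\ref{lemcover}. In each step let $U$ consist of $E$, the sets $L_v$, the vertices already used, and all cells of which at least an $\eps_2$-fraction has been used. Then $|U|\le3h|E|+h|E|/\eps_2\le\beta n$, as required. Remove these copies of $H$. Each cell loses at most a $2\eps_2$-fraction of its vertices. Afterwards the following properties hold.
\begin{itemize}
\item[(Q1)] The cells have total size at least $(k-1+\xi)m-dn$. The non-neighbours of any cell in $Q$ have total size at most $m+2dn$. So any $k-1$ cells have common neighbours of total size at least $\xi m-2kdn$.
\item[(Q2)] Even after deleting a further $\eps_2$-fraction of each cell, the edges of $Q$ correspond to $\eps_2$-regular pairs of density at least $d/2$. Those within a tuple correspond to $(\eps_2,d/2)$-superregular pairs.
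\end{itemize}

\subsection{Reduction to a problem on vectors}
Write $[q]:=\{1,\dots,q\}$. Obtain $Q^+$ from $Q$ by adding the elements of $[q]$ as new vertices, joined to each other and to all cells. A \emph{frame} is the union of $[q]$ and a $k$-clique of $Q$. By (Q1), each vertex and each edge of $Q^+$ lies in a frame.

Let $u\in\Z^{V(Q^+)}$ record the numbers of uncovered vertices in the sets $A_i$ and in the cells. Then $u$ lies in the lattice
$$\Lambda:=\{x\in\Z^{V(Q^+)}:h\mid\Sigma(x)\}.$$
A homomorphism $\phi:H\to Q^+$ has a vector $v_\phi\in\Lambda$, which counts the preimages of each vertex. Placing a type on a frame gives such a vector, which we call a \emph{frame vector}. It is \emph{standard} if the $k$-clique of the frame is a tuple.

\medskip\noindent{\bf Claim 1.} \emph{If $u$ is a sum of vectors $v_\phi$, all but at most $\sqrt\gamma n$ of which are standard, then $G$ has a perfect $H$-packing.}

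\smallskip\noindent
For each non-standard summand $v_\phi$ in turn, embed $H[\phi^{-1}(V(Q))]$ as prescribed by $\phi$, using (Q2) and the embedding lemma. This gives a piece with $I_i=\phi^{-1}(i)$. As $\gamma\ll1/T,\eps_1$, these pieces use at most an $\eps_2$-fraction of each cell. By (Q2) and Lemma~\ref{lemblow}, the rest of each tuple can be partitioned into the pieces given by its standard summands. Now Claim~1 follows from Lemma~\ref{lemextend}.

\medskip\noindent{\bf Claim 2.} \emph{If $\ell\ge3$ then the frame vectors generate $\Lambda$. If $\ell=2$ then the vectors $v_\phi$ generate $\Lambda$, provided that $Q$ is connected or $\hcf_c(H)=1$.}

\smallskip\noindent
It suffices to generate all differences $\e_X-\e_Y$. By (T2) the frame vectors generate these for all edges $XY$ of $Q^+$, and so within each component of $Q^+$. If $\ell\ge3$ then $q\ge1$ or $k\ge3$, so $Q^+$ is connected by (Q1). Suppose that $\ell=2$ and that $X,Y$ lie in different components. Map $H$ to an edge at $X$, and then move one component $H'$ of $H$ to an edge at $Y$. Comparing the two vectors shows that $|H'|(\e_X-\e_Y)$ is generated. Since $\hcf_c(H)=1$, Claim~2 follows.

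\medskip
Next we split $u$ among the tuples. For a tuple $K$ put $N_K:=\sum_{X\in K}u_X/(h-q\mu)$. Let $u^K$ be the vector on the frame $[q]\cup K$ which agrees with $u$ on $K$ and has entry $u_iN_K/\sum_{K'}N_{K'}$ at each $i\in[q]$. Thus $u=\sum_Ku^K$. Define $p\in\R^\ell$ by
$$p:=(\underbrace{\mu,\dots,\mu}_q,\underbrace{\mu',\dots,\mu'}_{k-1},\zeta\mu'),\qquad\text{where }\ \mu':=\frac{k-1+\xi}{k-1+\zeta}\,\mu<\mu.$$
Then $\Sigma(p)=h$, and $p$ depends only on $H$, $q$ and $\rho$. The sizes of the cells, together with (P1) and~\eqref{eqsizeB}, imply the following.
\begin{itemize}
\item[(Q3)] Each $u^K/N_K$ is within distance $d$ of $p$, and $N_K=\Omega(n)$. This remains true if each entry of $u$ is first changed by at most $h\sqrt\gamma n$.
\end{itemize}
As $Q^+$ has bounded order, the constant $b$ in our applications of Lemma~\ref{lemround} will be bounded independently of $n$.

\subsection{The case when $q=0$ or $H$ is not rigid}\label{secflex}
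We first show that $p$ is an interior point of the cone spanned by the types. By (T3), every vector whose slacks are all positive is such a point. This settles the case $q=0$.

If $q\ge1$ then $\ell\ge3$. As $H$ is not rigid, there is a type whose two smallest entries add up to less than $\mu+\sigma$. So its $\ell-2$ largest entries have average greater than $\mu$, and hence so do its $q$ largest entries. Put these in the first $q$ positions and average over their permutations. This gives a vector $y$ in the cone with $s_i(y)<0$ for all $i\le q$. For small $\lambda>0$ all slacks of $p-\lambda y$ are positive. So $p=(p-\lambda y)+\lambda y$ is an interior point.

Since $d\ll\rho$, it follows from (Q3) that each $u^K$ is a combination of all the standard vectors on $[q]\cup K$, with coefficients at least $dN_K$. Also, the standard vectors span $\R^{V(Q^+)}$. By Claim~2 we may apply Lemma~\ref{lemround}, with $\cS$ the set of standard vectors and $\cT$ the set of all $v_\phi$. Claim~1 now gives a perfect $H$-packing.

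This argument also proves the following lemma, which we need in Section~\ref{secundec}.

\begin{lemma}\label{lemcut}
Let $H$ be a bipartite graph satisfying~\eqref{eqH}, let $\eta>0$ and let $n$ be a large multiple of $h$. Suppose that $G$ has order $n$, minimum degree at least $n/2$ and no perfect $H$-packing. Then $V(G)$ has a partition $V_1,V_2$ with $|V_1|,|V_2|\ge(1/2-\eta)n$ and $e(V_1,V_2)\le\eta n^2$.
\end{lemma}
\begin{proof}
We have $m\ge n/2+n/(2h)$. So for small $\tau$, properties (P1)--(P4) hold with $q=0$, $B=V(G)$ and $Z=\emptyset$. We may assume that $3d\le\eta$. The above argument uses $\hcf_c(H)=1$ only in Claim~2, so $Q$ must be disconnected. Let $V_1$ be the union of the cells in one component of $Q$, taken before $E$ was covered. A vertex in any cell has at most $3dn$ neighbours outside the cells of its own component. So $V_1$ and its complement are as required.
\end{proof}

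\subsection{The case when $q\ge1$ and $H$ is rigid}
Now $w$ is an integer, and the colouring used to cover $E$ has type $(\mu,\dots,\mu,\sigma)$. Removing those copies did not change the slack at any $i\in[q]$. So (P1) gives
\begin{equation}\label{eqslack}
C_0\le s_i(u)\le\gamma n\qquad\text{for all }i\in[q].
\end{equation}
Let $\cT$ be the set of those $v_\phi$ which have entry $\mu$, and so slack $0$, at every $i\in[q]$. Let $\Lambda_0$ be the lattice generated by $\cT$. For a $k$-clique $K$ of $Q$ and $X\in[q]\cup K$ consider the frame vector
$$x_{K,X}:=\mu\one_{[q]\cup K}-w\e_X.$$
It lies in $\cT$ if $X\in K$. If $X=i\in[q]$ then it has slack $w$ at $i$ and slack $0$ elsewhere in $[q]$. Our aim is to move $u$ into $\Lambda_0$ by subtracting few frame vectors.

Call two cells \emph{linked} if their common neighbourhood in $Q$ contains a $(k-1)$-clique. The \emph{classes} are the equivalence classes generated by this relation. Each class lies in one component of $Q$. We have
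\begin{equation}\label{eqmoves}
\begin{aligned}
\e_X-\e_Y&\in\Lambda_0\quad\text{if $X,Y$ lie in the same class,}\\
w(\e_X-\e_Y)&\in\Lambda_0\quad\text{if $X,Y$ lie in the same component of $Q$.}
\end{aligned}
\end{equation}
For the first statement, let $X,Y$ be linked, map a colour class of $H$ to $X$ and then move one of its vertices to $Y$. For the second, let $XY$ be an edge in a $k$-clique $K$ and consider $x_{K,Y}-x_{K,X}$.

\medskip\noindent{\bf Claim 3.} \emph{There are at most $k+\mu/\sigma$ classes, and $Q$ has at most $1+\mu/\sigma$ components.}

\smallskip\noindent
Let $K^*$ be a maximal clique of $Q$, of order $k^*\ge k$. If $k^*>k$ then any two of its cells are linked. So $K^*$ meets at most $k$ classes, which we call the \emph{main} classes. They all lie in one component. A cell with at least $k-1$ neighbours in $K^*$ lies in a main class. Thus each cell outside the main classes has at least $k^*-k+2$ non-neighbours in $K^*$, while every cell has at least one. Let $a$ be the total size of the cells outside the main classes. Double counting with (Q1) gives
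$$(k^*-k+1)a+(k-1)(m+2dn)\le k^*(m+2dn),$$
and so $a\le m+2dn$.

Every cell lies in a $k$-clique, and is linked to all common neighbours of the other $k-1$ cells of this clique. So by (Q1) each class has total size at least $\xi m-2kdn$. Since $d\ll1/h$, there are at most $\lfloor1/\xi\rfloor\le\mu/\sigma$ classes which are not main. This proves Claim~3.

\medskip
Let $\Lambda_1$ be generated by $\Lambda_0$ and all $x_{K,i}$ with $i\in[q]$. As $Q^+$ is connected, $\Lambda_1$ contains $w(\e_X-\e_Y)$ for all $X,Y\in V(Q^+)$. It also contains a vector with coordinate sum $h$. So by~\eqref{eqmoves} and Claim~3, the group $\Lambda/\Lambda_1$ is annihilated by $w$ and can be generated by at most $\ell+\mu/\sigma$ elements. By Claim~2 and Lemma~\ref{lemgroup}, we can subtract at most $(\ell+\mu/\sigma)w$ frame vectors from $u$ to obtain some $u'\in\Lambda_1$. By (T1) and~\eqref{eqslack}, for all $i\in[q]$ we have
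\begin{equation}\label{eqleft}
s_i(u')\ge C_0-(\ell+\mu/\sigma)w^2=w(\mu+\sigma)\mu/\sigma.
\end{equation}
As $u'\in\Lambda_1$, each $a_i:=s_i(u')/w$ is an integer.

The difference $x_{K,i}-x_{K',i}=\mu(\one_K-\one_{K'})$ does not depend on $i$. For $X\in K$ and $X'\in K'$ it equals $x_{K,X}-x_{K',X'}+w(\e_X-\e_{X'})$. So by~\eqref{eqmoves} it lies in $\Lambda_0$ if $K$ and $K'$ are in the same component. If they are not, then $k=2$ by (Q1). In this case
$$(\mu+\sigma)(\one_K-\one_{K'})=\sum_{X\in K}x_{K,X}-\sum_{X\in K'}x_{K',X}\in\Lambda_0.$$
Choose $k$-cliques $K_0,\dots,K_r$, one in each component of $Q$. It follows that
$$u'\equiv\sum_{i\in[q]}a_ix_{K_0,i}+\sum_{j=1}^rc_j(x_{K_j,1}-x_{K_0,1})\pmod{\Lambda_0}$$
for some integers $0\le c_j<\mu+\sigma$. Claim~3 and~\eqref{eqleft} give $\sum c_j\le a_1$. So the right hand side is a sum of $\sum a_i$ frame vectors. Subtracting them from $u'$ leaves a vector $u''\in\Lambda_0$. By~\eqref{eqslack} and (T1), we have subtracted at most $\sqrt\gamma n/2$ frame vectors in total.

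Let $\cS\subseteq\cT$ consist of the vectors $x_{K,X}$ for which $K$ is a tuple and $X\in K$. A direct calculation shows that every vector $z$ with slack $0$ on $[q]$ satisfies
$$z=\sum_K\sum_{X\in K}\frac{\mu N_K-z_X}{w}\,x_{K,X},$$
where $K$ ranges over the tuples and $N_K$ is computed from $z$. So $\cS$ and $\cT$ have the same span. For $z=u''$ all these coefficients are $\Omega(n)$, by (Q3) and since $\mu'<\mu$. Lemma~\ref{lemround} and Claim~1 now give a perfect $H$-packing. This completes the proof of Lemma~\ref{lemmain}.\qed

\section{Proof of Theorems~\ref{thmmain} and~\ref{thmpartite}}\label{secproofs}

If $H$ is not rigid then $m_0=n-\delta_0(H,n)$, since $\delta_0(H,n)\ge n-m$. So Lemma~\ref{lemmain} gives the upper bound in Theorem~\ref{thmpartite}, and the lower bound is trivial. Together with Lemma~\ref{lembip} this proves Theorem~\ref{thmmain} for $\ell=2$. For $\ell\ge3$, Lemmas~\ref{lemmain} and~\ref{lemmulti} give
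$$C(H)\le\max\{2h^2/(\ell-1),\ C_0+1\}+\Delta-1.$$
Since $w\le\mu\le h/(\ell-1)$, we have $C_0\le2h^2/(\ell-1)+2h^3/((\ell-1)^3\sigma)$. Also $\Delta\le h^2/(\ell-1)$. This proves Theorem~\ref{thmmain}.\qed

\medskip
The upper bound in Theorem~\ref{thmpartite} is attained by $H=K_{1,\Delta}\cup K_1$ for odd $\Delta$. Here $\delta_0(H,n)=N$, and the join of $N-1$ vertices with a $(\Delta-1)$-regular graph has no perfect $H$-packing. On the other hand, Lemma~\ref{lemmulti} shows that $\delta(H,n)-\delta_0(H,n)$ is cubic in $h$ for the rigid graphs in Proposition~\ref{propcubic}, if $\ell$ and $\sigma$ are fixed.

\section{Proof of Theorem~\ref{thmundec}}\label{secundec}

A \emph{Wang tile} is a unit square whose four sides are coloured. A finite set of tiles \emph{tiles the plane} if translates of its members can be placed on all squares of the grid so that the colours of common sides agree. A tiling is \emph{periodic} if it has both a horizontal and a vertical period. Gurevich and Koryakov~\cite{GK} (see also~\cite{BGG}) proved that the tile sets with a periodic tiling and those with no tiling are recursively inseparable. In other words, no algorithm which halts on every input accepts all of the former and rejects all of the latter.

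\subsection{Encoding tilings by forbidden subgraphs}
\begin{lemma}\label{lemwang}
From a tile set one can compute a finite family $\F$ of connected bipartite graphs with the following properties.
\begin{itemize}
\item[(a)] Suppose that there is a periodic tiling. Then for every large multiple $a$ of $4$ there is an $\F$-free bipartite graph with classes of sizes $a+6$ and $a+4$, in which all degrees in the first class lie in $\{2,3,4\}$ and all degrees in the second equal $4$.
\item[(b)] Suppose that there is no tiling. Then a member of $\F$ is contained in every large bipartite graph which has maximum degree at most $4$ and at most $8$ vertices of degree less than $4$.
\end{itemize}
\end{lemma}
\begin{proof}
We work with bipartite graphs of maximum degree at most $4$. A \emph{node} is a vertex on no $4$-cycle. A \emph{link of length $j$} between nodes $v$ and $v'$ consists of $j$ disjoint copies of $K_{4,4}$, the $i$th with an edge $x_iy_i$ removed, together with the edges $vx_1,y_1x_2,\dots,y_jv'$. Its ends have odd distance. Its inner vertices form a component of the graph obtained by deleting all nodes, so each edge at a node starts at most one link.

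Number the triples (axis, residue modulo $3$, colour) by $1,\dots,t$, where the axis is $1$ or $2$. A link of length $2i-1$ or $2i$ has the $i$th triple as its \emph{label}. Call a node \emph{tiled} if it is an end of four links with labels
$$(1,i,c_1),\quad(1,i+1,c_2),\quad(2,j,c_3),\quad(2,j+1,c_4),$$
where $c_1,\dots,c_4$ are the west, east, south and north colours of a tile. The labels determine which link has which of these four directions. Let $\mathrm{east}(v)$ and $\mathrm{north}(v)$ be the other ends of the east and north links of $v$. A tiled node $v$ is \emph{correct} if
\begin{itemize}
\item $\mathrm{east}(v)$ is tiled and its west link is the east link of $v$,
\item $\mathrm{north}(v)$ is tiled and its south link is the north link of $v$, and
\item $\mathrm{east}(\mathrm{north}(v))=\mathrm{north}(\mathrm{east}(v))$.
\end{itemize}
A vertex is \emph{good} if it is a correct node, or if it is not a node but has distance at most $9t$ from one. Whether $v$ is good depends only on the ball of radius $r:=100t$ around $v$.

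Let $\F$ consist of all bipartite graphs $F$ of maximum degree at most $4$ which have a vertex $v$ with the following properties: $v$ is not good in $F$, all vertices have distance at most $r$ from $v$, and those at distance less than $r$ have degree $4$. This family is finite and computable. In a bipartite graph of maximum degree at most $4$, any copy of such an $F$ is the entire ball of radius $r$ around the image of $v$. So such a graph is $\F$-free if and only if every vertex is good or has distance less than $r$ from a vertex of degree less than $4$.

For (a), transfer the tiling to the torus grid $\Z_P^2$, where $12$ divides $P$. Replace each edge by a link. Its label records the axis of the edge, the coordinate of its west or south end along this axis modulo $3$, and the colour of the corresponding common side. This gives a $4$-regular bipartite graph in which every vertex is good. The size of its vertex classes is a multiple of $4$, and it changes by $4$ if we switch one link to its other permitted length. By taking disjoint unions we obtain classes of size $a$ for every large multiple $a$ of $4$. Finally, add a disjoint bipartite graph with degrees $3,3,3,3,2,2$ in one class and $4,4,4,4$ in the other.

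For (b), by compactness some finite square cannot be tiled. Suppose that a graph as in (b) is $\F$-free. As it is large and has bounded degrees, it has a node $v$ which is so far from all vertices of degree less than $4$ that all nodes needed below are correct. Placing the tile of the node $\mathrm{east}^i(\mathrm{north}^j(v))$ at position $(i,j)$ tiles that square, a contradiction.
\end{proof}

\subsection{Constructing the graph $H$}
A \emph{block} is a complete bipartite graph whose classes both have size at least $9$. If a block is split into two non-empty parts, then some vertex has at least $5$ neighbours in the other part.

For each $F\in\F\cup\{K_{1,5}\}$ and $j\in\{1,2\}$ form a bipartite graph $H_{F,j}$ as follows. Take two disjoint blocks, large enough to accommodate $F$, whose orders are $j$ and $-j$ modulo $3$. Add a copy of $F$ which has one colour class inside a class of the first block and the other inside a class of the second. Let $H$ be the disjoint union of all the $H_{F,j}$, one $K_{12,12}$ and between one and four copies of $K_{10,11}$, chosen so that $h\equiv2\pmod4$. Then $H$ satisfies~\eqref{eqH} and $\hcf_c(H)=3$. So $\chi^*(H)=2$, and $n/2$ is a multiple of $3$ whenever $h$ divides $n$. By the result of~\cite{GK}, Theorem~\ref{thmundec} follows from the next two claims.

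\medskip\noindent{\bf Claim 4.} \emph{If there is a periodic tiling then $C(H)\ge3$.}

\smallskip\noindent
Infinitely many multiples $n$ of $h$ satisfy $n\equiv2\pmod8$. For large such $n$, take the graph from Lemma~\ref{lemwang}(a) with classes $V_1,V_2$ of sizes $n/2+1$ and $n/2-1$. Turn both classes into cliques. The resulting graph has minimum degree $n/2+2$. The edges between $V_1$ and $V_2$ contain neither $K_{1,5}$ nor a member of $\F$. So in any copy of $H$ each block, and hence each component, lies within $V_1$ or within $V_2$. As $3$ does not divide $|V_1|$, there is no perfect $H$-packing. This proves Claim~4.

\medskip\noindent{\bf Claim 5.} \emph{If there is no tiling then $C(H)\le2$.}

\smallskip\noindent
Let $1/n\ll\eta\ll1/h$, and suppose that $\delta(G)\ge n/2+2$ but $G$ has no perfect $H$-packing. Take the partition given by Lemma~\ref{lemcut}. Simultaneously move all vertices with at least $n/4$ neighbours on the other side. At most $8\eta n$ vertices are moved. Afterwards $|V_i|\le(1/2+9\eta)n$, $e(V_1,V_2)\le9\eta n^2$, and each vertex has at least $n/5$ neighbours on its own side.

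Call a vertex \emph{typical} if it has at most $\eta^{1/3}n$ neighbours on the other side. Such a vertex has at most $2\eta^{1/3}n$ non-neighbours on its own side. At most $18\eta^{2/3}n$ vertices are not typical. So within either side we can greedily find any complete bipartite graph of bounded order. Moreover, we may prescribe either one arbitrary vertex or several typical vertices in one of its classes.

Suppose first that $3\nmid|V_1|$. By symmetry we may assume that $|V_2|\le n/2-1$. Let $J$ be the bipartite graph of all edges between $V_1$ and $V_2$. If some vertex is not typical, then it is the centre of a $K_{1,5}$ in $J$ with typical leaves. If all vertices are typical, we claim that $J$ contains some $F\in\F\cup\{K_{1,5}\}$. Indeed, suppose that $\Delta(J)\le4$. The minimum degree of $G$ then forces $|V_2|=n/2-1$ and forces all vertices of $V_2$ to have degree $4$ in $J$. So at most $8$ vertices have smaller degree, and Lemma~\ref{lemwang}(b) applies.

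In both cases, extend the subgraph found to a copy of $H_{F,j}$, choosing $j$ so that the block in $V_1$ has order $|V_1|$ modulo $3$. Complete it to a copy of $H$ inside $V_2$ and remove this copy. So we may now assume that $3$ divides $|V_1|$.

Next remove at most $2h$ copies of $H$, each having a single component $K_{10,11}$ or $K_{12,12}$ in $V_1$ and all other components in $V_2$. Since these two components have orders $21$ and $24$, we can achieve that $h$ divides $|V_1|$, and thus also $|V_2|$. Greedily cover each remaining vertex which is not typical by a copy of $H$ within its own side. What is left of each side has a perfect $K_h$-packing by the Hajnal--Szemer\'edi theorem. So $G$ has a perfect $H$-packing, a contradiction. This proves Claim~5 and Theorem~\ref{thmundec}.\qed

\end{document}
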